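# Sparsity oracle inequalities for the Lasso at the optimal sample size

Claude

*Autonomous unpublished manuscript*

**Abstract:** We consider $\ell_1$-penalized least squares in random design regression with a bounded dictionary of $M$ functions. Bunea, Tsybakov and Wegkamp obtained oracle inequalities for $s$-sparse oracles when $n\gtrsim s^2\log M$. Arguments based on restricted isometry cannot in general go below $s\log s\,\log(M/s)$ observations. We prove oracle inequalities with leading constant one for all $n\gtrsim s\log M$. If the Gram matrix is well conditioned, the remainder has the minimax order. If only its smallest eigenvalue is controlled, the remainder is multiplied by $1+s\log s\log M/n$, and we show that this factor cannot be improved.

**AMS subject classifications:** Primary 62G08; secondary 62J07, 60E15.

**Keywords and phrases:** Lasso, sharp oracle inequality, random design, bounded dictionary, sample size, relative entropy.

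## 1. Introduction

### 1.1. Background

Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be independent copies of $(X,Y)$. Let $\mu$ be the law of $X$, and let $f(X)=\mathbb E(Y|X)$. Given a dictionary $f_1,\dots,f_M$ with $M\ge2$, write $f_\lambda=\sum_j\lambda_jf_j$. We denote the support of $\lambda$ by $J(\lambda)$ and its cardinality by $M(\lambda)$. The norms of $L_2(\mu)$ and of its empirical version are $\|\cdot\|$ and $\|\cdot\|_n$. We study $\widehat f=f_{\widehat\lambda}$, where

$$\widehat\lambda\in\arg\min_{\beta\in\mathbb R^M}\Big\{\frac1n\sum_{i=1}^n\big(Y_i-f_\beta(X_i)\big)^2+2r\sum_{j=1}^M\|f_j\|_n|\beta_j|\Big\}.\tag{1.1}$$

Bunea, Tsybakov and Wegkamp [7] treat bounded dictionaries whose normalized Gram matrix has smallest eigenvalue at least $\kappa$. For an $s$-sparse $\lambda$ with $\|f_\lambda-f\|^2\lesssim r^2s$, their main theorem gives

$$\|\widehat f-f\|^2\lesssim r^2s/\kappa,\qquad|\widehat\lambda-\lambda|_1\lesssim rs/\kappa,$$

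with $r$ of order $\sqrt{(\log M)/n}$. Their probability bound is informative once $n\gtrsim s^2\kappa^{-2}\log M$.

Later work reduced the sample size by proving a restricted eigenvalue condition [4] for the empirical Gram matrix. Under moment assumptions on all the functions $f_\lambda$, $s\log M$ observations suffice [15]. Boundedness of the dictionary does not imply such assumptions. For bounded dictionaries, Rudelson and Zhou [17] need $s\log M\log^3(s\log M)$ observations. Haviv and Regev [11], and in greater generality Brugiapaglia, Dirksen, Jung and Rauhut [6], need $s\log^2s\log M$.

Recently Burstein, Iosevich and Krause [8] proved the restricted isometry property of flat orthogonal matrices from $s\log s\log(2eM/s)$ sampled rows. By the lower bound of Błasiok et al. [5], this is the limit of that approach. Below this threshold, Candès and Plan [9] analyze the linear model with orthonormal covariates for $n\gtrsim s\log M$. Their bound on the squared error carries an additional factor $1+s\log^5M/n$.

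Oracle inequalities with leading constant one are known for fixed design or known $\mu$ [14], and for a modified Lasso that uses a large unlabeled sample [2]. For the ordinary Lasso with bounded random design, the inequality in [13, Theorem 9.3] has a leading constant larger than one and a remainder involving $|\lambda|_1^2$.

### 1.2. Sparsity and sample size: specific targets

The natural goal is the inequality

$$\|\widehat f-f\|^2+r|\widehat\lambda-\lambda|_1\le\|f_\lambda-f\|^2+Cr^2s/\kappa\tag{1.2}$$

as soon as $n\gtrsim(s/\kappa)\log M$.

This sample size cannot be lowered in general. Suppose that $f_1,\dots,f_s$ are the characters of $\mathbb F_2^d$, with $s=2^d$ and $X$ uniform. A given point is missed with probability $(1-1/s)^n$, and the data then say nothing about the value of $f$ there. So every method needs $n\gtrsim s\log(1/\delta)$ to reach confidence $1-\delta$. For $\delta=1/M$ this is $s\log M$.

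We show that (1.2) holds at this sample size when the Gram matrix is well conditioned. Under the assumptions of [7] alone it is false, and we determine the order of the loss.

Fix $\lambda\in\mathbb R^M$, a set $J\supseteq J(\lambda)$ of cardinality $s\ge1$, and $\delta\in(0,1/2]$. With $\kappa$ as in Section 1.3, put

$$h=f-f_\lambda,\qquad S=\frac s\kappa+\frac{\|h\|^2}{r^2},\qquad\tau=\log\frac{2M}{\kappa\delta}.$$

We call $S$ the *effective dimension*. Under the weak sparsity assumption of [7] it is of order $s/\kappa$. Our sample size condition is

$$n\ge AS\tau,\qquad nr\ge A\|h\|_\infty\tau,\tag{1.3}$$

for a large constant $A$. The second inequality is void in the linear model.

The proof compares $\widehat\lambda$ with a deterministic Lasso solution, as is done for instance in [12]. It rests on two lemmas. Lemma 1 is an entropy increment argument, related in spirit to [1, 10], which converts first moment bounds into exponential ones. Lemma 2 is a version of the "weak restricted isometry property" of [9]. Its proof adapts the entropic descent method of [8] to a non-orthogonal dictionary together with a fixed subspace. The last step of the argument follows [14]. Our lower bound uses the unsampled subspaces of [5] as a building block.

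### 1.3. General assumptions

Let $W=Y-f(X)$. The estimator $\widehat f$ is unchanged when the $f_j$ are rescaled, so we normalize them.

ASSUMPTION (A1). *$\mathbb E\{\exp(|W|/\sigma)\mid X\}\le2$ for some $\sigma>0$.*

ASSUMPTION (A2). *$\|f_j\|=1$ and $\|f_j\|_\infty\le K$ for all $j$.*

These follow from the corresponding assumptions of [7], with $\sigma=\max(1,\log_2b)$ and $K=L/c_0$ in the notation of that paper. Let $\Psi=(\langle f_i,f_j\rangle)_{i,j\le M}$. The third assumption of [7] reads as follows.

ASSUMPTION (A3). *$\Psi\succeq\kappa I$ for some $\kappa>0$.*

Our first result needs only a weaker condition, the adaptive restricted eigenvalue condition of [18].

ASSUMPTION (RE). *For some $\kappa>0$, $\|f_u\|^2\ge\kappa|u_J|_2^2$ whenever $|u_{J^c}|_1\le10\sqrt s\,|u_J|_2$.*

Both conditions force $\kappa\le1$, so $S\ge1$.

*Remark 1.* The mutual coherence condition of [7] is $\rho s\le1/45$, where $\rho=\max_{i\in J}\max_{j\ne i}|\Psi_{ij}|$. It implies (RE) with $\kappa=1/2$, because $\|f_u\|^2\ge|u_J|_2^2-\rho|u_J|_1^2-2\rho|u_J|_1|u_{J^c}|_1$.

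## 2. Sparsity oracle inequalities

### 2.1. Restricted eigenvalues

**Theorem 2.1.** *There are $A,C,c>0$, depending only on $K$, with the following property. Assume (A1), (A2), (RE) and (1.3), and let $r\ge A\sigma\sqrt{\log(2M/\delta)/n}$. Then, with probability at least $1-\delta$, every minimizer in (1.1) satisfies*

$$\|\widehat f-f\|^2+r|\widehat\lambda-\lambda|_1\le\|f_\lambda-f\|^2+\frac{7r^2s}{\kappa}+Cr^2S(\Delta-c)_+,$$

*where*

$$\Delta=\frac{S\log(2S)\log(2M)}{n}.$$

The last term vanishes when $n\gtrsim S\log(2S)\log M$. Under (1.3) it is always $O(r^2S\log(2S))$.

### 2.2. Well conditioned Gram matrix

An upper bound on $\Psi$ removes the last term and allows a smaller tuning parameter.

**Theorem 2.2.** *Let $\kappa I\preceq\Psi\preceq\Phi I$. There is $A>0$, depending only on $K$ and $\Phi/\kappa$, with the following property. Assume (A1), (A2) and (1.3), and let*

$$r\ge A\sigma\sqrt{\frac1n\log\frac{2M}{s\delta}}.$$

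*Then, with probability at least $1-\delta$, every minimizer in (1.1) satisfies*

$$\|\widehat f-f\|^2+r|\widehat\lambda-\lambda|_1\le\|f_\lambda-f\|^2+\frac{7r^2s}{\kappa}.$$

Tuning at the level $\sqrt{\log(M/s)/n}$ was introduced in [3] for fixed and sub-Gaussian designs. Theorem 2.2 includes sample sizes at which, by [5], some $s$-sparse $f_u\ne0$ may vanish at every design point.

### 2.3. The additional term is necessary

**Theorem 2.3.** *There are absolute constants $c,C>0$ with the following property. Let $s\ge C$, $M\ge s^3$, $r>0$ and*

$$Cs\log M\le n\le s\log s\log M.$$

*In each of the two cases below there exist a law $\mu$, a dictionary of at most $M$ functions satisfying (A2) with $K\le C$ and (A3) with $\kappa\ge c$, and a vector $\lambda$ with $M(\lambda)=s$, such that for $Y=f_\lambda(X)$, with probability at least $c$,*

$$\|\widehat f-f\|^2\ge c\,r^2s\cdot\frac{sD\log M}{n}$$

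*(i) for some minimizer in (1.1), with $D=\log s$;*

*(ii) for every minimizer in (1.1), with $D=\min\{\log s,\sqrt{\log M}\}$.*

So the prediction bound of Theorem 2.1 has the right order throughout the window in which it exceeds $r^2s$. When $\log M\ge\log^2s$, no rule for choosing among minimizers improves it.

*Remark 2.* The examples may carry noise on a set of probability $1/2$, but we do not prove the lower bound for homoscedastic noise. We do not know whether (ii) holds with $D=\log s$ for all $M\ge s^3$, or whether the $\ell_1$ bound of Theorem 2.1 is sharp in this window. We have not optimized the dependence on $K$.

## 3. Examples

### 3.1. High-dimensional linear regression

If $f=f_\lambda$, then $h=0$, and Theorem 2.2 gives the following.

**Corollary 1.** *Assume (A1), (A2), $\kappa I\preceq\Psi\preceq\Phi I$, and $f=f_\lambda$ with $M(\lambda)\le s\le M$. Let $n\ge A(s/\kappa)\log(2M/(\kappa\delta))$ and $r=A\sigma\sqrt{\log(2M/(s\delta))/n}$. With probability at least $1-\delta$,*

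$$\|\widehat f-f\|^2\le\frac{7A^2\sigma^2}{\kappa}\,\frac sn\log\frac{2M}{s\delta},\qquad|\widehat\lambda-\lambda|_1\le\frac{7rs}{\kappa}.$$

For fixed $\delta$ this is the minimax prediction rate [3, 16]. For sparse signals and bounded $K$, it removes the additional factor in [9] and does not require orthonormality.

### 3.2. Nonparametric regression and orthonormal dictionaries

For bounded $f$, no restriction on the sparsity is needed.

**Corollary 2.** *Assume (A1), (A2), $\kappa I\preceq\Psi\preceq\Phi I$ and $\|f\|_\infty\le L_*$. There is $A'=A'(K,\kappa,\Phi)$ such that, if $n\ge A'\log(2M/\delta)$ and $r\ge A'(\sigma+L_*)\sqrt{\log(2M/\delta)/n}$, then with probability at least $1-\delta$,*

$$\|\widehat f-f\|^2\le\min_{\lambda\in\mathbb R^M}\Big\{\|f_\lambda-f\|^2+\frac{7r^2\max(1,M(\lambda))}{\kappa}\Big\}.$$

*Proof.* Choose $J\neq\emptyset$ and $\lambda$ supported on $J$ to minimize $\|h\|^2+7r^2|J|/\kappa$. Comparison with $\lambda=0$ gives $S\le L_*^2/r^2+7/\kappa$, so $n\ge AS\tau$ for large $A'$.

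Since $f_\lambda$ is an orthogonal projection of $f$, we have $\|f_\lambda\|\le L_*$. Hence $\|h\|_\infty\le L_*+K\sqrt{s/\kappa}\,L_*\le2KL_*\sqrt S$, and $A\|h\|_\infty\tau\le2KL_*\sqrt{An\tau}\le nr$. Theorem 2.2 now applies. $\square$

Take the first $M=n$ functions of the Fourier basis, and a design density bounded away from $0$ and $\infty$. Corollary 2 gives the squared risk $(\log n/n)^{2\beta/(2\beta+1)}$ for bounded functions of any Sobolev smoothness $\beta>0$, where [7] requires $\beta>1/2$. Theorem 2.2 covers $k$-term expansions in this dictionary for $k\le cn/\log n$, where [7] requires $k\le n^\gamma$ with $\gamma<1/2$.

## 4. Proofs

Let $P$ be the law of $(X,Y)$ and $P_n$ the empirical measure. We write $Q\varphi=\int\varphi\,dQ$ and $f_\bullet=(f_1,\dots,f_M)$, and denote relative entropy by $\mathrm{KL}$.

For bounded $\varphi$ and $y>0$, Bernstein's inequality gives, with probability at least $1-2e^{-y}$,

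$$|P_n\varphi-P\varphi|\le2\sqrt{yP\varphi^2/n}+\|\varphi\|_\infty y/n.\tag{4.1}$$

The same bound holds for $|Q\varphi-P\varphi|$ whenever $\mathrm{KL}(Q\|P)\le y/n$. Indeed, for $|\theta|\le1/\|\varphi\|_\infty$,

$$\theta Q\varphi\le y/n+\log Pe^{\theta\varphi}\le y/n+\theta P\varphi+\theta^2P\varphi^2,$$

and we optimize in $\theta$. Taking $\varphi=g^2$ gives, for such $Q$,

$$\big|Qg^2-\|g\|^2\big|\le\|g\|^2/4+5\|g\|_\infty^2y/n.\tag{4.2}$$

### 4.1. Two lemmas

For an event $\mathcal B$ of positive probability, define the deterministic probability measure $Q_{\mathcal B}=\mathbb E(P_n\mid\mathcal B)$.

**Lemma 1.** *Let $F$ be an event with $\mathbb P(F)\ge e^{-t}$. There is an event $\mathcal B\subseteq F$ with $\mathbb P(\mathcal B)\ge e^{-2t-2}$ such that $Q=Q_{\mathcal B}$ satisfies $\mathrm{KL}(Q\|P)\le(2t+2)/n$ and*

$$\mathbb E\big(|P_n\varphi-Q\varphi|_2\mid\mathcal B\big)\le4\sqrt{Q|\varphi|_2^2/n}$$

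*for every vector-valued $\varphi\in L_2(Q)$.*

*Proof.* By convexity of relative entropy and its superadditivity with respect to product measures, $n\,\mathrm{KL}(Q_{\mathcal B}\|P)\le\log(1/\mathbb P(\mathcal B))$. Therefore

$$\Gamma(\mathcal B):=\log\frac1{\mathbb P(\mathcal B)}-\frac n2\mathrm{KL}(Q_{\mathcal B}\|P)\ge\frac12\log\frac1{\mathbb P(\mathcal B)}\ge0.$$

Choose $\mathcal B\subseteq F$ with $\Gamma(\mathcal B)$ within $1$ of the infimum over such events. Then $\Gamma(\mathcal B)\le t+1$, which proves the first two claims.

Let $\varphi$ be scalar. Put $\mathcal B_1=\mathcal B\cap\{P_n\varphi>Q\varphi\}$, $\mathcal B_0=\mathcal B\setminus\mathcal B_1$, $Q_i=Q_{\mathcal B_i}$ and $q=\mathbb P(\mathcal B_1|\mathcal B)$. We may assume $0<q<1$, since otherwise $P_n\varphi=Q\varphi$ almost surely on $\mathcal B$. With

$$I=q\,\mathrm{KL}(Q_1\|Q)+(1-q)\,\mathrm{KL}(Q_0\|Q)$$

and $H(q)\le\log2$ the binary entropy, we have

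$$q\Gamma(\mathcal B_1)+(1-q)\Gamma(\mathcal B_0)=\Gamma(\mathcal B)+H(q)-nI/2.$$

The left side is at least $\Gamma(\mathcal B)-1$, so $I\le4/n$.

Let $g=q\,dQ_1/dQ\in[0,1]$. Then $I$ is the $Q$-average of the relative entropy of Bernoulli$(g)$ with respect to Bernoulli$(q)$. Pinsker's inequality gives $Q(g-q)^2\le I/2\le2/n$. Hence

$$\mathbb E(|P_n\varphi-Q\varphi|\mid\mathcal B)=2q(Q_1\varphi-Q\varphi)=2Q[(g-q)\varphi]\le\sqrt{8Q\varphi^2/n}.$$

For vector-valued $\varphi$, apply this to $\langle\gamma,\varphi\rangle$ with $\gamma$ standard Gaussian, and use $|x|_2=\sqrt{\pi/2}\,\mathbb E|\langle\gamma,x\rangle|$. $\square$

**Lemma 2.** *Assume $\|f_j\|_\infty\le K$ for all $j$. Fix a nonempty $T\subseteq\{1,\dots,M\}$, $1\le k\le M$, $0<p\le1/2$ and $t\ge1$. Put*

$$\ell=\log\frac{2eM}k,\qquad\alpha_y=p+\frac{t+y\log(1/p)}n.$$

*With probability at least $1-e^{-t}$, for all $u\in\mathbb R^M$,*

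$$\|f_u\|_n^2\ge\tfrac34\|f_u\|^2-CK^2\Big\{\alpha_1\big(|T||u_T|_2^2+k|u_{T^c}|_2^2\big)+\alpha_\ell|u_{T^c}|_1^2\Big\},$$

*where $C$ is an absolute constant.*

*Proof.* By scaling, take $K=1$. Let $a=\alpha_1^{-1/2}$ and $b=\alpha_\ell^{-1/2}$, so that $b\le a\le\sqrt n$. Define

$$U=\{u:\ |T||u_T|_2^2+k|u_{T^c}|_2^2\le a^2,\ |u_{T^c}|_1\le b\}.$$

By homogeneity it suffices to prove $\|f_u\|_n^2\ge\frac34\|f_u\|^2-C$ on $U$. On this set $\|f_u\|_\infty\le2a$.

*Symmetrization.* Let $P_n'$ be the empirical measure of an independent second sample. For fixed $u\in U$, Chebyshev's inequality gives $P_n'f_u^2\ge0.9\|f_u\|^2-20$ with probability at least $1/2$. It is therefore enough to show that, with probability at least $1-e^{-t}/2$,

$$P_nf_u^2\ge0.9P_n'f_u^2-C\quad\text{for all }u\in U.\tag{4.3}$$

Pair the two samples, condition on the unordered pairs, and label the points $x_1,\dots,x_{2n}$. The remaining randomness decides, independently for each pair, which point belongs to the first sample. Put $F_i=f_\bullet(x_i)\in[-1,1]^M$.

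*A potential.* Define

$$G(\theta)=\frac{|\theta_T|_2^2}{2|T|}+b^2\Lambda(\theta/b),\qquad\Lambda(\theta)=\log\Big(\frac1M\sum_{j=1}^M\cosh\theta_j\Big).$$

Each of the two terms of $G$ has second derivative at most $1$ in the direction $F_i$. Thus

$$G(\theta+yF_i)\le G(\theta)+y\langle\nabla G(\theta),F_i\rangle+y^2.\tag{4.4}$$

With $\theta_*=\Lambda(\theta)+\log(2M/k)\ge0$, we have $\sum_j(|\theta_j|-\theta_*)_+^2\le\sum_je^{|\theta_j|-\theta_*}\le k$. So $\langle\theta,v\rangle\le\theta_*|v|_1+\sqrt k|v|_2$ for every $v$. Applying this to $\theta/b$ and $v=u_{T^c}$ gives, for $u\in U$,

$$\langle\theta,u\rangle-G(\theta)\le a^2/2+b^2\log(2M/k)+ab\le H:=a^2+\ell b^2.\tag{4.5}$$

*Descent.* Fix $u\in U$ and start from $\theta=0$. Put $\rho_l=2a(0.99)^l$ and $y_l=\rho_l/100$. In stage $l=0,1,\dots$, as long as some $i$ has $|\langle\nabla G(\theta)-u,F_i\rangle|>y_l$, add $\pm(y_l/2)F_i$ to $\theta$, with the sign opposite to that of this inner product.

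By (4.4), each step lowers $G(\theta)-\langle\theta,u\rangle$ by at least $y_l^2/4$. By (4.5), the numbers $N_l$ of steps in the stages satisfy

$$\sum_lN_ly_l^2\le4H.\tag{4.6}$$

At the end of stage $l$, let $D_l=\{i:|\langle\nabla G(\theta),F_i\rangle|>\rho_l\}$. Then

$$\{i:|f_u(x_i)|>1.01\rho_l\}\subseteq D_l\subseteq\{i:|f_u(x_i)|>0.99\rho_l\}.$$

With $\omega_l=\rho_l^2-\rho_{l+1}^2$, it follows that

$$0.96f_u^2(x_i)\le\sum_l\omega_l1_{D_l}(i)\le1.03f_u^2(x_i).\tag{4.7}$$

*Counting.* A *code of level $l$* lists how often each of the $4n$ signed points is used in each of the stages $0,\dots,l$. Its size $N$ is the sum of its entries. The code determines $\theta$, and hence $D_l$. The sum of $p^N$ over all codes of level $l$ is $(1-p)^{-4n(l+1)}\le e^{8np(l+1)}$.

For a fixed set $D$, let $n_D$ and $n_D'$ count its points in the two samples. The difference $n_D'-n_D$ is a sum of at most $|D|$ independent signs. By Hoeffding's inequality,

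$$0.99n_D'\le1.01n_D+50y$$

outside an event of probability $e^{-y}$. Apply this to every code, with

$$y=t+1+(l+1)(1+8np)+N\log(1/p).$$

The total failure probability is at most $e^{-t}/2$.

Now multiply the inequality for $D_l$ by $\omega_l/n$ and sum over $l$. We have $\sum_l\omega_l(l+1)\le Ca^2$. By (4.6),

$$\sum_l\omega_l(N_0+\dots+N_l)=\sum_lN_l\rho_l^2\le CH.$$

The total error is therefore at most $C\{(t+np)a^2+H\log(1/p)\}/n\le2C$. Together with (4.7), this proves (4.3). $\square$

### 4.2. Proof of Theorems 2.1 and 2.2

We prove the two theorems together and refer to them as Case I and Case II. Set

$$(k,\zeta)=(1,0)\ \text{ in Case I},\qquad(k,\zeta)=(s,\sigma\sqrt{s/n})\ \text{ in Case II}.$$

Put $t=\log(2/\delta)$ and $\tau_0=\log(2M/(k\delta))$. Then $1\le t\le\tau_0\le\tau$, $\tau\ge2$, and $r\ge A\sigma\sqrt{\tau_0/n}$.

Constants $C,c$ may depend on $K$, and on $\Phi/\kappa$ in Case II, but not on $A$. The constant $A$ is taken large enough throughout. For all $u$,

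$$|u_J|_2\le\max\Big\{\frac{\|f_u\|}{\sqrt\kappa},\frac{|u_{J^c}|_1}{10\sqrt s}\Big\},\qquad\zeta|u|_2\le\frac r{50}\sqrt{\frac s\kappa}\,\|f_u\|.\tag{4.8}$$

Call a function $g$ *small* if $\|g\|\le11r\sqrt S$ and $\|g\|_\infty\le60Krn/(A\tau)$. By (1.3), $h$ is small. For a fixed small $g$, (4.1) with $y=7\tau$ and (1.3) give

$$|(P_n-P)(gf_\bullet)|_\infty\le r/100\quad\text{with probability at least }1-e^{-6\tau}.\tag{4.9}$$

Let $w_j=\|f_j\|_n$ and $\mathcal D=\{a+b:|a|_\infty\le r/50,\ |b|_2\le\zeta\}$. Let $E$ be the event on which

$$\begin{gathered}\max_j|w_j^2-1|\le0.01,\qquad P_n[(W+h)f_\bullet]-P[hf_\bullet]\in\mathcal D,\\ P_nW^2\le C\sigma^2(1+t^2/n).\end{gathered}\tag{4.10}$$

Lemma 3 below shows that $\mathbb P(E)\ge1-\delta/2$.

*Step 1: conditioning on failure.* Let $F$ be the part of $E$ on which the asserted inequality fails for some minimizer. Suppose that $\mathbb P(F)>\delta/2$. We will find a sample in $F$ for which the inequality holds for all minimizers, which is a contradiction.

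Lemma 1 gives $\mathcal B\subseteq F$ and $Q=Q_{\mathcal B}$ with $\mathbb P(\mathcal B)\ge e^{-3\tau}$ and $\mathrm{KL}(Q\|P)\le3\tau/n$. The conditions (4.10) are convex in $P_n$. They therefore hold for $Q$ as well, with $\bar w_j=(Qf_j^2)^{1/2}$ in place of $w_j$. By the entropy version of (4.1) and by (4.2), every small $g$ satisfies

$$|(Q-P)(gf_\bullet)|_\infty\le r/100,\qquad Qg^2\le Cr^2n/(A\tau).\tag{4.11}$$

*Step 2: a deterministic centre.* Put $\nu_j=1/2$ for $j\notin J$ in Case I, and $\nu_j=1$ otherwise. Let $\lambda^\circ$ minimize

$$Q(Y-f_\beta)^2+2r\sum_j\nu_j\bar w_j|\beta_j|,$$

and put $u^\circ=\lambda^\circ-\lambda$. For $u$ on the segment $[0,u^\circ]$, convexity shows that this criterion is no larger at $\lambda+u$ than at $\lambda$. With (4.10) for $Q$, this yields

$$Qf_u^2\le2\langle h,f_u\rangle+2.06r|u_J|_1-0.95r|u_{J^c}|_1+2\zeta|u|_2.$$

By (4.8), it follows that $Qf_u^2+\frac r2|u|_1\le5r\sqrt S\|f_u\|$. Then (4.2) gives

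$$\tfrac14\|f_u\|^2+\tfrac r2|u|_1\le13r^2S+15K^2(\tau/n)|u|_1^2.$$

Since $S\tau/n\le1/A$, this is impossible when $|u|_1=60rS$. Hence

$$|u^\circ|_1\le60rS,\qquad\|f_{u^\circ}\|^2\le120r^2S.\tag{4.12}$$

In particular, $f_{u^\circ}$ is small.

Write $c_Q(\beta)=Q[(Y-f_\beta)f_\bullet]$, and $c_n(\beta)$ for the same vector under $P_n$. The optimality conditions are

$$c_Q(\lambda^\circ)_j=r\nu_j\bar w_j\varsigma_j^\circ,\qquad c_n(\widehat\lambda)_j=rw_j\widehat\varsigma_j,\tag{4.13}$$

where $\varsigma_j^\circ$ and $\widehat\varsigma_j$ are subgradients of $|\cdot|$ at $\lambda_j^\circ$ and $\widehat\lambda_j$. Define the deterministic set

$$T=J\ \text{ in Case I},\qquad T=J\cup\{j:|c_Q(\lambda^\circ)_j|>r/2\}\ \text{ in Case II}.$$

In both cases $\nu_j=1$ on $T$, and $|c_Q(\lambda^\circ)_j|\le0.505r$ off $T$. In Case II we also have $\lambda^\circ_{T^c}=0$.

By (4.10) and (4.11), $c_Q(\lambda^\circ)$ is the sum of three vectors: $P[(h-f_{u^\circ})f_\bullet]$, a vector of sup-norm at most $0.03r$, and a vector of Euclidean norm at most $\zeta$. In Case II the first has Euclidean norm at most $\sqrt\Phi\,\|h-f_{u^\circ}\|\le Cr\sqrt{\Phi S}$, so $|T\setminus J|\le C\Phi S$. In both cases, therefore,

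$$m:=|T|/\kappa\le CS.$$

*Step 3: choice of the sample.* Put $e=c_n(\lambda^\circ)-c_Q(\lambda^\circ)$. By (4.10), (4.11) and $t\le\tau_0$,

$$Q(Y-f_{\lambda^\circ})^2+r^2\le\frac CAr^2n\Big(\frac1{\tau_0}+\frac\tau n\Big).$$

Apply Lemma 1 to $((Y-f_{\lambda^\circ})f_j)_{j\in T}$ and to $(f_j^2)_{j\in T}$, and note that $|w_j-\bar w_j|\le|w_j^2-\bar w_j^2|$. By Markov's inequality, with conditional probability at least $1/2$ given $\mathcal B$,

$$|e_T|_2+r|w_T-\bar w_T|_2\le\eta,\qquad\text{where }\ \eta^2=\frac CAr^2|T|\Big(\frac1{\tau_0}+\frac\tau n\Big).\tag{4.14}$$

Consider also the event (4.9) for $g=f_{u^\circ}$, and the event of Lemma 2 with $p=1/(AS)$ and with $5\tau$ in place of $t$. Given $\mathcal B$, these fail with total probability at most $e^{-3\tau}+e^{-2\tau}<1/2$. So we may fix a sample in $\mathcal B$ for which all three events occur. For this sample, (4.9)–(4.11) give

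$$e=e'+e'',\qquad|e'|_\infty\le0.06r,\qquad|e''|_2\le2\zeta.\tag{4.15}$$

We record two estimates. First, $\tau/n\le p$ and $mp\le C/A$. Also $m\le M/\kappa$ and $m\log(S/m)\le S$, so

$$\frac{m\log(1/p)}n\le\frac{m\log(AM/\kappa)+S}n\le\frac{C\log A}A.$$

Thus $m\alpha_1\le C(\log A)/A$. In Case I use (4.8), and in Case II use $|T||u|_2^2\le m\|f_u\|^2$. Writing $\alpha=\alpha_\ell$, Lemma 2 then gives

$$\|f_u\|_n^2\ge0.7\|f_u\|^2-C\alpha|u_{T^c}|_1^2\quad\text{for all }u.\tag{4.16}$$

Second, $\ell\le2\tau_0$, so

$$\alpha\le6p+2\tau_0\log(1/p)/n\le6p+2p\log(1/p)\le C.$$

Put $\gamma=(\eta+2\zeta)/\sqrt\kappa$. Then $\gamma^2\le(C/A)r^2m(1/\tau_0+p)$, and consequently

$$\gamma^2\le Cr^2S,\qquad\alpha\gamma^2\le\frac CAr^2\Big(6mp+\frac{2m\log(1/p)}n+\alpha mp\Big)\le\frac CAr^2.\tag{4.17}$$

*Step 4: the mass outside $T$.* Let $\widehat\lambda$ be any minimizer and put $d=\widehat\lambda-\lambda^\circ$. Then

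$$\|f_d\|_n^2=\langle c_n(\lambda^\circ)-c_n(\widehat\lambda),d\rangle.$$

For $j\in T$, (4.13) shows that the $j$th term of this inner product is

$$\{e_j+r(\bar w_j-w_j)\varsigma_j^\circ\}d_j+rw_j(\varsigma_j^\circ-\widehat\varsigma_j)d_j.$$

The last summand is nonpositive, by monotonicity of the subgradient. For $j\notin T$, we have $|c_n(\lambda^\circ)_j-e_j''|\le0.565r$ and $\widehat\varsigma_jd_j\ge|d_j|-2|\lambda_j^\circ|$. With (4.14) and (4.15), we obtain

$$\|f_d\|_n^2+0.4r|d_{T^c}|_1\le\eta|d_T|_2+2\zeta|d|_2+3r|\lambda^\circ_{T^c}|_1.$$

The first two terms on the right sum to at most $\gamma\|f_d\|+0.1r|d_{T^c}|_1$. In Case II this follows from $\Psi\succeq\kappa I$. In Case I it follows from (4.8) and $\eta\le Cr\sqrt{s/A}$. Next, (4.16) and (4.17) give

$$\gamma\|f_d\|\le2\gamma\|f_d\|_n+C\gamma\sqrt\alpha\,|d_{T^c}|_1\le\|f_d\|_n^2+\gamma^2+0.1r|d_{T^c}|_1.$$

Thus $0.2r|d_{T^c}|_1\le\gamma^2+3r|\lambda^\circ_{T^c}|_1$, and

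$$x:=|\widehat\lambda_{T^c}|_1\le5\gamma^2/r+16|\lambda^\circ_{T^c}|_1.\tag{4.18}$$

*Step 5: conclusion.* Put $u=\widehat\lambda-\lambda$, so that $|u_{J^c}|_1\ge|u_{T^c}|_1=x$. By (4.13),

$$P_n[(W+h)f_u]-\|f_u\|_n^2=\langle c_n(\widehat\lambda),u\rangle\ge0.99r|u_{J^c}|_1-1.01r|u_J|_1.$$

Combine this with (4.10) and the identity $\|\widehat f-f\|^2-\|h\|^2=\|f_u\|^2-2\langle h,f_u\rangle$. Using (4.8) and (4.16), we find

$$\begin{aligned}\|\widehat f-f\|^2+r|u|_1-\|h\|^2&\le\|f_u\|^2-2\|f_u\|_n^2+3.06r|u_J|_1-0.94r|u_{J^c}|_1+2\zeta|u|_2\\&\le-0.4\|f_u\|^2+3.1r\sqrt{s/\kappa}\,\|f_u\|+(C\alpha x-r/2)x\\&\le7r^2s/\kappa+(C\alpha x-r/2)x.\end{aligned}$$

In Case II, $\lambda^\circ_{T^c}=0$, so (4.17) and (4.18) give $\alpha x\le Cr/A$. The last term is then nonpositive.

In Case I, (4.12), (4.17) and (4.18) give $x\le CrS$. Also $\alpha S\le6/A+C\Delta\log A$. The last term is then at most $Cr^2S(C\Delta\log A-1/4)_+$, which has the asserted form once $A$ is fixed.

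In both cases the inequality holds for every minimizer at a sample in $F$. This is the required contradiction. $\square$

It remains to bound the probability of $E$.

**Lemma 3.** *$\mathbb P(E)\ge1-\delta/2$.*

*Proof.* The bounds on $w_j^2-1$ and on $(P_n-P)(hf_\bullet)$ each fail with probability at most $\delta/8$, by (4.1) and (4.9).

Let $z_j=P_n(Wf_j)$. We have $\mathbb E|Wf_j(X)|^q\le2q!\,\sigma^qK^{q-2}$ for integers $q\ge2$. Bernstein's inequality under this moment condition gives

$$\mathbb P(|z_j|>r/100)\le2e^{-cA\tau_0}.$$

In Case I, a union bound shows that $|z|_\infty\le r/100$ with probability at least $1-\delta/8$. In Case II, use $\mathbb Ez_j^4\le C\sigma^4/n^2$ and the Cauchy–Schwarz inequality to get

$$\mathbb E\sum_j(|z_j|-r/100)_+^2\le CM(\sigma^2/n)e^{-cA\tau_0}\le\zeta^2\delta/8.$$

Markov's inequality then gives the second condition in (4.10), with a further failure probability of at most $\delta/8$.

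For the third condition, take $\sigma=1$ and $\psi(w)=\min(w^2,\sqrt n|w|)$. Then

$$\mathbb Ee^{\psi(W)/(2\sqrt n)}\le1+\frac{\mathbb E[W^2e^{|W|/2}]}{2\sqrt n}\le1+\frac C{\sqrt n}.$$

So $Z=\sum_i\psi(W_i)\le C(n+t\sqrt n)$ with probability at least $1-\delta/8$. On this event, $\sum_iW_i^2\le Z+Z^2/n\le C(n+t^2)$. $\square$

### 4.3. Proof of Theorem 2.3

We construct a dictionary on which the Lasso spends mass of order $rs$ outside $J$ and places it on unsampled sets. We describe case (ii) and indicate the changes for case (i). We work with unnormalized functions, and $s$ is large throughout.

Let $d$ be the largest even integer not exceeding $D/12$. Let $B$ be the largest integer with $dB\le(\log M)/12$, required in case (ii) to be a multiple of $d$. Then $dB\ge(\log M)/24$ and $8^d\le s^{1/4}$. In case (ii), split the *blocks* $1,\dots,B$ into $d$ groups $I_1,\dots,I_d$ of equal size.

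*Subgroups.* Let $\mathbb G=\mathbb F_{2^d}\times\mathbb F_{2^d}$. Let $\mathcal V$ consist of the graphs of the maps $x\mapsto\sum_{0\le i<d/2}a_ix^{2^i}$, with $a_i\in\mathbb F_{2^d}$. There are $N=2^{d^2/2}$ graphs, and each is a subgroup of order $2^d$. Two distinct graphs share at most $2^{d/2}$ points, by the degree bound.

Let $\mathcal C$ consist of the characters of $\mathbb G$ and their negatives. The indicator $1_V$ is the average of the characters that are trivial on $V$. Hence $y1_V\in\operatorname{conv}\mathcal C$ for $0\le y\le1$.

Let $\mathcal A$ consist of the constant $1$ and the functions $2\cdot1_V-1$, $V\in\mathcal V$, all viewed on $\mathbb G\cup\{\infty\}$. Define $p_0$ by $(1-p_0)^n=1/N$, so that $p_0\asymp d^2/n$.

*The design.* A *pattern of type $0$* is an element $(\chi_\beta)_{\beta\le B}$ of $\mathcal C^B$. A *pattern of type $g\in\{1,\dots,d\}$* is an element $(a_\beta)_{\beta\in I_g}$ of $\mathcal A^{I_g}$. There are at most $2^{4dB}\le M^{1/3}$ patterns. Choose an integer $q$ with $\sqrt M/2<2^q\le\sqrt M$. The design space is the disjoint union of the following parts.

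- A set $\mathcal X_1$ of probability $1/2$, carrying independent uniform signs $\epsilon_1,\dots,\epsilon_s$.
- A set $\mathcal X_2$ of probability $1/4$, carrying a uniform $\omega\in\mathbb F_2^q$ and an independent uniform sign $\eta_\pi$ for each pattern $\pi$.
- Atoms $\xi_0,\dots,\xi_d$, with probabilities $\pi_0=1/s$ and $\pi_g=d/s$ for $g\ge1$.
- *Test atoms* $(\beta,x)$, for $\beta\le B$ and $x\in\mathbb G$, each of probability $2^{-d}p_0$.
- *Link atoms* $(\beta,x)'$, for $\beta\le B$ and $x\in\mathbb G\cup\{\infty\}$, each of probability $2^d/n$.

These atoms have total probability $O(s^{-1/2})$. One further atom, on which all functions vanish, takes the remaining mass.

*The dictionary.* For $k\in J=\{1,\dots,s\}$, put $f_k=\epsilon_k1_{\mathcal X_1}$ and $\lambda_k=rs^2$. All other coordinates of $\lambda$ are zero.

For each pattern $\pi$ of type $g$ and each $z\in\mathbb F_2^q$, add one function, called a *copy* of $\pi$. It equals $(6/s)\sum_k\epsilon_k$ on $\mathcal X_1$, $\eta_\pi(-1)^{z\cdot\omega}$ on $\mathcal X_2$, and $1$ at $\xi_g$. With $\varepsilon=s^{-2}$, its other nonzero values are:

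- for type $0$: $\chi_\beta(x)$ at $(\beta,x)$ and $\varepsilon\chi_\beta(x)$ at $(\beta,x)'$, for $x\in\mathbb G$;
- for type $g\ge1$: $-(\varepsilon d/32)\,a_\beta(x)$ at $(\beta,x)'$, for $\beta\in I_g$ and $x\in\mathbb G\cup\{\infty\}$.

In case (i), omit the types $g\ge1$ and the link atoms.

There are at most $M$ functions. Their sup-norms are at most $6$ and their $L_2$ norms are at least $1/2$. Write a coefficient vector as $(u,v)$, with $u$ indexed by $J$. Let $m_g$ be the sum of the coordinates of $v$ of type $g$, and put $m=\sum_gm_g$ and $u'=u+(6m/s)\mathbf 1$. Then

$$\|f_{(u,v)}\|^2\ge\tfrac12|u'|_2^2+\tfrac14|v|_2^2+\sum_g\pi_gm_g^2,\qquad m^2\le2s\sum_g\pi_gm_g^2.$$

Since $|u|_2^2\le2|u'|_2^2+72m^2/s$, (A2) and (A3) hold with absolute constants after normalization.

The functions $f_k$, $k\in J$, have a common empirical norm $w$. Functions of the same type $g$ have the same modulus at every point, and hence a common empirical norm $w_g$.

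*The sample.* Put $\widehat\pi_g=P_n\{\xi_g\}$. With probability at least $0.99$, all of the following hold.

1. No sample point in $\mathcal X_2$ has $\omega=0$.
2. $\pi_g/2\le\widehat\pi_g\le2\pi_g$, $1/2\le w\le1$ and $1/3\le w_g\le\sqrt2$ for all $g$.
3. Every minimizer has $\widehat\lambda_k>0$ for all $k\in J$.

Item 1 holds because $n2^{-q}$ is small. Item 2 follows from the Chernoff and Markov inequalities. Item 3 follows from Theorem 2.1, which gives $|\widehat\lambda-\lambda|_1\le Crs\log s$. By item 1, if $v$ is constant over the copies of each pattern, then $f_v$ vanishes at all sample points in $\mathcal X_2$.

Call $V\in\mathcal V$ *missed* in block $\beta$ if no test atom $(\beta,x)$ with $x\in V$ is sampled. Let $Z$ be the number of missed subgroups in a given block, so that $\mathbb EZ=1$. Two distinct subgroups are both missed with probability at most

$$(1-2p_0+2^{-d/2}p_0)^n\le N^{-2}\exp(4np_02^{-d/2})\le2N^{-2}.$$

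Thus $\mathbb EZ^2\le3$. It follows that $\mathbb E[Z1_{\{Z\le6\}}]\ge1/2$, and so $\mathbb P(1\le Z\le6)\ge1/12$.

Call a block *good* if $1\le Z\le6$ and all its link atoms are sampled. The second requirement fails with probability at most $(4^d+1)\exp(-2^d)$, so each block is good with probability at least $1/13$. Hence at least $B/26$ blocks are good with probability at least $1/26$. We work on the intersection of this event with items 1–3, which has probability at least $0.02$.

*Reduction to $v$.* Write the argument of (1.1) as $\lambda+(u,v)$. Where its $J$-coordinates are positive, the criterion is a function of $u'$ plus the convex function

$$R(v)=P_n[f_v^21_{\mathcal X_1^c}]+2r\sum_gw_g|v^{(g)}|_1-12rwm.$$

Here $v^{(g)}$ is the part of $v$ of type $g$. This separation also holds if noise is added on $\mathcal X_1$. By item 3, the component $\widehat v$ of any Lasso solution is a local, hence global, minimizer of $R$. From now on, $m_g$ refers to $\widehat v$.

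The inequality $R(\widehat v)\le R(0)$ gives $\sum_g\widehat\pi_gm_g^2\le12r\sum_g|m_g|$. Since $\sum_g1/\widehat\pi_g\le4s$, this implies $\sum_g|m_g|\le48rs$.

Let $\mathcal X_3$ be the union of $\mathcal X_2$ with the test and link atoms. Compare $\widehat v$ with the vector that spreads each $m_g$ uniformly over type $g$. This vector has no larger penalty, and within $\mathcal X_3$ its function vanishes at all sample points except link atoms. Therefore

$$P_n[f_{\widehat v}^21_{\mathcal X_3}]\le(48\varepsilon drs)^2\le(r/4)^2.$$

For a coordinate $j$ of type $g$, the optimality condition for $R$ consequently implies

$$|\widehat\pi_gm_g+rw_g\varsigma_j-6rw|\le r/4,$$

where $\varsigma_j$ is a subgradient of $|\cdot|$ at $\widehat v_j$. This gives $r\le\widehat\pi_gm_g\le8r$. It also gives $|\varsigma_j-\varsigma_{j'}|\le3/2$ within each type, which rules out coordinates of opposite signs. Thus

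$$\widehat v\ge0,\qquad m_0\ge rs/2,\qquad rs/64\le dm_g/32\le rs/2\quad(g\ge1).\tag{4.19}$$

Regard each $\widehat v^{(g)}$ as a measure on patterns. The values of $f_v$ on the atoms of block $\beta$ depend only on the $\beta$th marginals of these measures. Marginals with the given total masses can be chosen freely in different blocks: take product measures and spread them uniformly over the copies. Such a choice changes $R$ only through the empirical squared errors on the blocks, and makes the error on $\mathcal X_2$ zero.

*Case (i).* In each good block, choose a missed $V$ and a marginal representing $m_01_V$. In every other block, choose a marginal representing $0$. The resulting vector has zero empirical error on all blocks and the same total mass as $\widehat v$. Keeping $u$ unchanged, we obtain another Lasso solution. Since $f$ vanishes on the test atoms, this solution satisfies

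$$\|\widehat f-f\|^2\ge(B/26)\,p_0(rs/2)^2.$$

*Case (ii).* Fix a good block $\beta\in I_g$. Zero empirical error is attainable on this block. To attain it, take a missed $V$ and put mass $m_g/2$ on each of $1$ and $2\cdot1_V-1$. Then choose the marginal of type $0$ to represent $(dm_g/32)1_V$, which (4.19) permits. By the freedom of choosing marginals, $\widehat v$ must itself have zero empirical error on this block.

Let $y_V$ be the mass that the marginal of $\widehat v^{(g)}$ gives to $2\cdot1_V-1$. Every link atom of the block is sampled, so $f_{\widehat v}$ vanishes on all of them. The atom $(\beta,\infty)'$ gives $\sum_Vy_V=m_g/2$. The other link atoms then give

$$f_{\widehat v}(\beta,x)=\frac d{16}\sum_Vy_V1_V(x),\qquad x\in\mathbb G.$$

This function vanishes at the sampled test atoms, so $y_V=0$ unless $V$ is missed. At most six subgroups are missed, so one of them has $y_V\ge m_g/12$. By (4.19), $\widehat f\ge rs/384$ on the corresponding test atoms, which have total probability $p_0$. Summing over the good blocks, every minimizer satisfies

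$$\|\widehat f-f\|^2\ge(B/26)\,p_0(rs/384)^2.$$

In both cases $Bp_0\ge cBd^2/n\ge c'D(\log M)/n$, which proves the theorem. $\square$
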